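\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\begin{document}

\title{A short proof of the Gao--Hou theorem\\ on graphs without long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_{n,k}=K_k\vee\overline{K_{n-k}}$, and let $S_{n,k}^+$ be this graph with one more edge. Gao and Hou proved that, for $k\ge2$ and $n\ge13k^2$, these are the unique graphs of order $n$ with the largest spectral radius among those of circumference at most $2k$ and at most $2k+1$, respectively. We give a short proof that assumes only the Perron--Frobenius theorem and the Rayleigh principle. It obtains both statements from one inequality, and it works for all $n\ge13(k+1)$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph. The open neighborhood, closed neighborhood and degree of a vertex $v$ are written $N(v)$, $N[v]$ and $d(v)$. For $B\subseteq V(G)$, put $d_B(v)=|N(v)\cap B|$ and let $e(B)$ count the edges inside $B$. The \emph{spectral radius} $\mu(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. A cycle with at least $\ell$ vertices is called a $C_{\ge\ell}$.

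Let $S_{n,k}=K_k\vee\overline{K_{n-k}}$ be the join of a $k$-clique and an independent set of size $n-k$. Placing one edge in the independent set gives $S_{n,k}^+$. Nikiforov~\cite{Nik} showed that, for large $n$, these graphs maximize the spectral radius among graphs with no path on $2k+2$ and $2k+3$ vertices, respectively. He conjectured that $S_{n,k}$ is also extremal when $C_{2k+1}$ and $C_{2k+2}$ are forbidden, and $S_{n,k}^+$ when only $C_{2k+2}$ is forbidden. Gao and Hou~\cite{GH} established the following intermediate statement.

\begin{thm}[Gao and Hou, 2017]\label{thm:GH}
Suppose that $G$ has $n\ge13k^2$ vertices, where $k\ge2$.

(a) If $\mu(G)\ge\mu(S_{n,k})$ and $G\not\cong S_{n,k}$, then $G$ has a $C_{\ge2k+1}$.

(b) If $\mu(G)\ge\mu(S_{n,k}^+)$ and $G\not\cong S_{n,k}^+$, then $G$ has a $C_{\ge2k+2}$.
\end{thm}

Their proof first makes the neighborhoods of adjacent vertices nested. It then estimates the column sums of several quadratic polynomials in $A(G)$, with a separate case analysis for each part. It relies on the Erd\H{o}s--Gallai path theorem and on the extremal theorem for connected graphs without long paths.

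Several related results have appeared since. Cioab\u{a}, Desai and Tait~\cite{CDT} proved Nikiforov's conjecture for sufficiently large $n$. Kuang, Liu, Sun, Wang and Zeng~\cite{KLSWZ} proved its $C_{2k+2}$ part for $n\ge Ck$, where $C$ is a constant and $k$ is sufficiently large. For $2$-connected graphs of bounded circumference, Ai, Lei, Ning and Shi~\cite{ALNS} reduced the problem to an explicit family by combining the Kelmans operation with Kopylov's method, and Shen and Zhang~\cite{SZ} narrowed that family to two graphs. Because of their hypotheses on $n$, $k$ or connectivity, none of these statements contains Theorem~\ref{thm:GH}.

We prove the following, which implies Theorem~\ref{thm:GH} because $k^2\ge k+1$ for $k\ge2$.

\begin{thm}\label{thm:main}
Statements (a) and (b) of Theorem~\ref{thm:GH} hold for all $k\ge2$ and $n\ge13(k+1)$.
\end{thm}

We keep the first step of Gao and Hou, and reprove it. The rest of their argument is replaced by a greedy rule: starting from $B=\emptyset$, keep adding vertices $v$ with $d(v)+d_B(v)\ge2k+2$. One cycle construction shows that $B$ is sparse. One weighted degree count then shows that $B$ consists of $k$ vertices joined to all the others. No extremal theorem on paths or cycles is needed, cut vertices need no special treatment, and (a) and (b) separate only in the last lines.

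Section~2 contains two lemmas, Section~3 proves Theorem~\ref{thm:main}, and Section~4 comments on the range of $n$.

\section{Preliminaries}

Let $c(G)$ be the length of a longest cycle of $G$, with $c(G)=0$ for a forest. We use the following standard linear algebra.

\begin{fact}\label{fact:PF}
The maximum of $x^TA(G)x/x^Tx$ over $x\ne0$ is $\mu(G)$, and it is attained only at eigenvectors for $\mu(G)$. If $G$ is connected, then $\mu(G)$ is the unique eigenvalue with a positive eigenvector, and every proper subgraph of $G$ has smaller spectral radius.
\end{fact}

\begin{fact}\label{fact:S}
We have $c(S_{n,k})\le2k$ and $c(S_{n,k}^+)\le2k+1$. Moreover, $\mu(S_{n,k})$ is the positive root $t$ of $(t-k)(t+1)=k(n-k-1)$.
\end{fact}

Indeed, deleting the vertices of the $k$-clique from a cycle leaves at most $k$ paths, and each is a single vertex or the extra edge. For the last assertion, the vector equal to $t$ on the clique and to $k$ elsewhere is a positive eigenvector with eigenvalue $t$.

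Call a graph \emph{nested} if $N[u]\subseteq N[v]$ or $N[v]\subseteq N[u]$ for every edge $uv$. (Such graphs are also known as trivially perfect or quasi-threshold.) The first lemma is essentially the reduction in~\cite{GH}. The operation in its proof is due to Kelmans~\cite{Kel}; see~\cite{Csi} for its effect on the spectral radius and~\cite{Fan} for its use with cycles.

\begin{lem}\label{lem:nested}
If $G$ has maximum spectral radius among the graphs of order $n$ with $c(G)\le\ell$, then $G$ is connected and nested.
\end{lem}

\begin{proof}
Joining the components of a disconnected graph by bridges creates no cycle and increases the spectral radius. So $G$ is connected and has a positive eigenvector $x$ for $\mu(G)$.

Let $uv$ be an edge with $x_u\ge x_v$, and suppose that $Z=N[v]\setminus N[u]$ is nonempty. Form $G'$ by replacing $vz$ with a \emph{new} edge $uz$ for each $z\in Z$. Then $x^TA(G')x\ge x^TA(G)x$ and $(A(G')x)_u>\mu(G)x_u$, so $\mu(G')>\mu(G)$ by Fact~\ref{fact:PF}. To get a contradiction, we turn any cycle $C$ of $G'$ that uses a new edge into a cycle of $G$ that is at least as long.

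If $v\notin V(C)$, replace $u$ by $v$ when $C$ has two new edges, and replace $uz$ by $uvz$ when $uz$ is its only new edge. If $v\in V(C)$, then $C$ consists of two paths from $u$ to $v$. Such a path with a new edge has the form $uz\cdots yv$, where $z\in Z$ and $y\in N_G(v)\setminus Z\subseteq N_G[u]$. Replace each such path by $uy\cdots zv$, which is a path of $G$ on the same vertices.
\end{proof}

\begin{lem}\label{lem:B}
Let $k\ge2$ and let $G$ be a nested graph with $c(G)\le2k+1$. Then there is a set $B\subseteq V(G)$, of size $b$ say, with the following properties.

(i) $d(v)>k$ for $v\in B$, and $d(v)+d_B(v)\le2k+1$ for $v\notin B$.

(ii) Let $X=\{v\notin B: d_B(v)=k,\ d(v)=k+1\}$. If $b\ge k$, then
\[
e(B)\le(k-1)b-\binom k2\qquad\text{and}\qquad |X|\le2(b-k+1).
\]
\end{lem}

\begin{proof}
Start with $B=\emptyset$. While some $v\notin B$ satisfies $d(v)+d_B(v)\ge2k+2$, add to $B$ such a vertex of largest degree. The final set satisfies (i).

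Call $u$ an \emph{ancestor} of $v$ if $uv$ is an edge and $u$ entered $B$ while $v$ was outside $B$. In this situation
\begin{equation}\label{eq:anc}
N[v]\subseteq N[u],
\end{equation}
since otherwise $N[u]\subsetneq N[v]$, and $v$ would have been a candidate of larger degree when $u$ was chosen. By \eqref{eq:anc}, any two ancestors of $v$ are adjacent, and an ancestor of an ancestor of $v$ is an ancestor of $v$. Hence, if $u_1,u_2,\dots$ are the ancestors of $v$ in order of entry, then the ancestors of $u_i$ are exactly $u_1,\dots,u_{i-1}$.

Let $L$ be the set of vertices of $B$ with exactly $k-1$ ancestors. For $u\in L$, let $R_u$ be the set of neighbors of $u$ other than its ancestors.

\begin{claim}\label{cl:edge}
$e(R_u)\le1$ for every $u\in L$.
\end{claim}

Let $u_1,\dots,u_{k-1}$ be the ancestors of $u_k=u$ in order of entry, and put $K=\{u_1,\dots,u_k\}$. The entry rule gives $d(u_i)\ge2k+3-i$, so $u_i$ has at least $k+4-i$ neighbors outside $K$. In particular, $|R_u|\ge4$.

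Suppose that $e(R_u)\ge2$. Then $R_u$ contains two disjoint paths $P,Q$ with four vertices in total: either two edges, or a path on three vertices and a single vertex. For $i=k-1,\dots,2$ in turn, choose a neighbor $w_i\notin K$ of $u_i$ that is not on $P$ or $Q$ and has not been chosen before. This is possible because only $k+3-i$ vertices outside $K$ are excluded. By \eqref{eq:anc},
\[
u_1\,w_2\,u_2\cdots w_{k-1}\,u_{k-1}\,P\,u_k\,Q\,u_1
\]
is a cycle of length $2k+2$ (for $k=2$ it is $u_1Pu_2Qu_1$). This contradiction proves the claim.

\medskip
If a vertex $v$ has at least $k$ ancestors, then its $k$th ancestor $u$ lies in $L$, and $v\in R_u$. By \eqref{eq:anc} and Claim~\ref{cl:edge},
\begin{equation}\label{eq:deg}
d(v)=k+d_{R_u}(v)\le k+1.
\end{equation}
No such vertex lies in $B$: the first one to enter would have exactly $k$ ancestors, and so degree at least $k+2$. Thus the $i$th vertex to enter $B$ has at most $\min\{i-1,k-1\}$ ancestors. For $b\ge k$, this gives $|L|\le b-k+1$ and, on summing over $i$, the bound on $e(B)$. Finally, by \eqref{eq:deg}, each vertex of $X$ is an end of the only edge in some $R_u$. Hence $|X|\le2|L|$.
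\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $(\ell,S)=(2k,S_{n,k})$ for (a) and $(\ell,S)=(2k+1,S_{n,k}^+)$ for (b). Let $G$ be any graph of maximum spectral radius among those of order $n$ with $c(G)\le\ell$. It suffices to prove that $G\cong S$.

By Lemma~\ref{lem:nested}, $G$ is connected and nested. Take $B$, $b$ and $X$ from Lemma~\ref{lem:B}, and note that (i) gives $d_B(v)\le k$ for $v\notin B$. Let $\mu=\mu(G)$, and let $x$ be a positive eigenvector for $\mu$ with largest entry $1$. By Fact~\ref{fact:S}, we have $\mu\ge\mu(S)\ge\mu(S_{n,k})$ and
\[
(\mu-k)(\mu+1)\ge k(n-k-1)\ge12k(k+1)>(3k+1)(4k+2).
\]
In particular, $\mu>4k+1$. The eigenvalue equation at a vertex with entry $1$ gives $\sum_vx_v\ge\mu+1$, and the sum of all the eigenvalue equations is $\mu\sum_vx_v=\sum_vd(v)x_v$. Therefore
\begin{equation}\label{eq:sum}
k(n-k-1)\le(\mu-k)\sum_vx_v=\sum_v\bigl(d(v)-k\bigr)x_v.
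\end{equation}
We estimate the last sum by separating small entries from the rest, a familiar device (see, e.g.,~\cite{CDT}).

\begin{claim}\label{cl:small}
$x_v<1/4$ for every $v\notin B$.
\end{claim}

Let $v$ have the largest entry outside $B$. If $x_v\ge1/4$, then every entry on $B$ is at most $4x_v$. By (i),
\[
\mu x_v\le\bigl(d(v)+3d_B(v)\bigr)x_v\le(4k+1)x_v,
\]
contrary to $\mu>4k+1$. This proves the claim.

\medskip
Define the nonnegative integer $q=\sum_{v\notin B}\bigl(k-d_B(v)\bigr)$. The vertices of $B$ have degree greater than $k$, so their contribution to the last sum in \eqref{eq:sum} is at most
\[
\sum_{v\in B}\bigl(d(v)-k\bigr)=2e(B)+k(n-b)-q-kb.
\]
For $v\notin B\cup X$ we have $d(v)-k\le2\bigl(k-d_B(v)\bigr)$: this follows from (i) if $d_B(v)<k$, and otherwise $d(v)=d_B(v)=k$. By Claim~\ref{cl:small}, these vertices contribute at most $q/2$ in total. Each $v\in X$ contributes $x_v$. Substituting in \eqref{eq:sum} and rearranging, we obtain
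\begin{equation}\label{eq:key}
\frac q2\le2e(B)-2kb+k(k+1)+\sum_{v\in X}x_v.
\end{equation}

If $b<k$, then $X=\emptyset$, $q\ge(k-b)(n-b)$ and $2e(B)\le b(b-1)$. So \eqref{eq:key} gives $(k-b)(n-b)\le2(k-b)(k-b+1)$, whence $n\le2k+2$, a contradiction.

Thus $b\ge k$. By \eqref{eq:key}, Lemma~\ref{lem:B}(ii) and Claim~\ref{cl:small},
\[
\frac q2<-2(b-k)+\frac{b-k+1}2,\qquad\text{that is,}\qquad q+3(b-k)<1.
\]
Hence $b=k$ and $q=0$, so every vertex outside $B$ is adjacent to all of $B$.

By (i), both ends of any edge of $G-B$ now lie in $X$. Since $|X|\le2$, there is at most one such edge. In (a) there is none, because it would lie on a cycle of length $2k+1$ that otherwise alternates between $B$ and its complement. In both parts, then, $G$ is a spanning subgraph of a copy of $S$. As $\mu\ge\mu(S)$, Fact~\ref{fact:PF} gives $G\cong S$. \qed

\section{Concluding remarks}

The bound on $n$ in Theorem~\ref{thm:main} has the right order of magnitude. For $n=3k-1$, Fact~\ref{fact:S} gives $\mu(S_{n,k})=2k-1$. Adding an edge raises the spectral radius by at most $1$, so $\mu(S_{n,k}^+)\le2k$. Thus $K_{2k}$ and $K_{2k+1}$, padded with isolated vertices to order $3k-1$, violate (a) and (b), respectively. The constant $13$ was chosen to keep the estimates short, and we have not determined the exact threshold.

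\begin{thebibliography}{9}

\bibitem{ALNS} J. Ai, H. Lei, B. Ning and Y. Shi, Graph operations and a unified method for kinds of Tur\'an-type problems on paths, cycles and matchings, \emph{Canad. J. Math.}, doi:10.4153/S0008414X25101788; arXiv:2312.08226.

\bibitem{CDT} S. Cioab\u{a}, D. N. Desai and M. Tait, The spectral even cycle problem, arXiv:2205.00990.

\bibitem{Csi} P. Csikv\'ari, On a conjecture of V. Nikiforov, \emph{Discrete Math.} 309 (2009), 4522--4526.

\bibitem{Fan} G. Fan, Subgraph coverings and edge switchings, \emph{J. Combin. Theory Ser. B} 84 (2002), 54--83.

\bibitem{GH} J. Gao and X. Hou, The spectral radius of graphs without long cycles, \emph{Linear Algebra Appl.} 566 (2019), 17--33; arXiv:1707.04810.

\bibitem{Kel} A. K. Kelmans, On graphs with randomly deleted edges, \emph{Acta Math. Acad. Sci. Hungar.} 37 (1981), 77--88.

\bibitem{KLSWZ} P. Kuang, F. Liu, S. Sun, Y. Wang and J. Zeng, Tight bound for Nikiforov's spectral even-cycle conjecture, arXiv:2606.06987.

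\bibitem{Nik} V. Nikiforov, The spectral radius of graphs without paths and cycles of specified length, \emph{Linear Algebra Appl.} 432 (2010), 2243--2256.

\bibitem{SZ} C. Shen and L. Zhang, Extremal problems for feasible and weakly feasible parameters in graphs of large minimum degree, arXiv:2612.08851.

\end{thebibliography}

\end{document}
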